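\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Downlink MIMO Transmission with Statistical CSIT:\\ Optimality and Limits of Null Space Precoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study the degrees of freedom (DoF) of the $K$-user multiple-input multiple-output (MIMO) broadcast channel in which the base station knows only the transmit correlation matrices of the users. For fading that is not perfectly predictable, we derive an outer bound that holds for all correlation matrices and all codes, linear or not. It yields the DoF region for two users with arbitrary correlation matrices. It also yields the DoF region for any number of users whose eigenspaces are in general position and who have equal antenna numbers or equal ranks. In these cases, a design based on the null spaces of the correlation matrices is optimal. For arbitrary eigenspaces, null space precoding loses at most a factor $1+\ln K$ in sum DoF, and we show that a logarithmic loss does occur. In particular, when single-antenna users see sliding windows of $r$ adjacent beams, the optimal DoF per user are of order $(\log r)/r$, whereas null space precoding gives $2/(r+1)$. The gain is strict if and only if $r\ge4$. This answers the question of whether transmitter cooperation helps in locally connected networks without channel state information.
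\end{abstract}

\section{Introduction}

A base station (BS) with many antennas can serve many users at once if it has instantaneous channel state information at the transmitter (CSIT) \cite{Marzetta}. Such information is costly and ages quickly. The transmit correlation matrices change much more slowly, and for large arrays they often have low rank and differ from user to user. This transmit correlation diversity has been used to separate groups of users \cite{JSDM,BDMA,Nam} and to reduce pilot contamination \cite{Yin}. Wu \emph{et al.} \cite{Wu} applied it to secure transmission. They showed that an active eavesdropper is asymptotically harmless if its eigenspace is orthogonal to those of the users, and they proposed a null space (NS) design, in which the BS operates in the NS of the eavesdropper's correlation matrix. The signal is then hidden from the eavesdropper for every fading realization and at every power.

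If the other users take the place of the eavesdropper, the NS design becomes a downlink scheme that needs statistical CSIT only. This raises a question that is not treated in \cite{Wu}: how many degrees of freedom (DoF) can a BS deliver with statistical CSIT, and can any code do better than NS precoding?

The answer is known at the extremes. If no user's correlation rank exceeds its number of antennas, the problem reduces to one with perfect CSIT. If the fading is isotropic, time division is optimal \cite{Vaze}. The case of two BS antennas and two single-antenna users with ranks one and two already required the aligned image sets of Davoodi and Jafar \cite{DJ}. For more users, each with perfect, delayed, or no CSIT, converse results for linear schemes were given in \cite{LTA}. Partially overlapping eigenspaces were studied by Zhang \emph{et al.} \cite{Zhang} under block fading. With receiver channel knowledge, their two-user achievable region was shown to be tight for some antenna numbers and ranks only, and their $K$-user results concern achievability. To our knowledge, the DoF region has remained open even for two users.

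When the eigenspaces are spanned by subsets of a common set of beams, the problem coincides with topological interference management with transmitter cooperation \cite{YiGesbert}. The basic example is the locally connected, or Wyner-type, network, in which every user hears $r$ consecutive beams. There, orthogonal access achieves $2/(r+1)$ DoF per user, which is optimal for $r=2$ \cite{YiGesbert}. El Gamal \cite{ElGamal} proved that linear cooperation does no better for $r=3$, and raised the question of whether cooperation becomes useful for larger $r$.

In this paper, we address both problems. Our contributions are the following.

\begin{enumerate}
\item We derive an outer bound on the DoF region for any number of users, any correlation matrices, and all codes. It is a converse counterpart of the NS design: on each signal level, a user contributes new information only through the NS of the users that precede it and resolve that level.

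\item We determine the DoF region for two users without any restriction on antennas or correlation matrices. We also determine it for any number of users with eigenspaces in general position, provided that the antenna numbers or the ranks are equal. For example, $K$ single-antenna users of rank $r$ served by $M$ antennas have exactly $\min\{K,\lceil M/r\rceil\}$ sum DoF.

\item For arbitrary eigenspaces, we prove that the NS design achieves the sum DoF to within a factor $1+\ln K$, and that the order of this factor cannot be improved.

\item For locally connected networks, we give a multi-slot design and a converse that together show the optimal DoF per user to be $\Theta((\log r)/r)$. Cooperation increases the DoF per user if and only if $r\ge4$, and its gain is unbounded.
\end{enumerate}

Section II describes the channel and the NS design. Section III contains the outer bound and the exact DoF regions, and Section IV treats sliding beams. Section V evaluates the results, and Section VI concludes. The proofs are in the appendices.

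\emph{Notation:} Bold letters denote vectors and matrices, $(\cdot)^H$ is the conjugate transpose, and $\|\cdot\|$ is the Euclidean norm. We write $[K]=\{1,\dots,K\}$ and $[x]^+=\max\{x,0\}$. Expectation, entropy, differential entropy, and mutual information are denoted by $E$, $H$, $h$, and $I$. The base of $\log$ is two.

\section{System Model}

\subsection{Downlink Signal Model}

A BS with $M$ antennas sends independent uniform messages $W_1,\dots,W_K$ to $K$ users. User $k$ has $N_k$ antennas and a transmit correlation matrix $\mathbf R_k$ of rank $r_k\ge1$. We write $\mathbf R_k=\mathbf B_k^H\mathbf B_k$ with $\mathbf B_k\in\mathbb C^{r_k\times M}$. In slot $t$, user $k$ receives
\begin{equation}
\mathbf y_k(t)=\mathbf G_k(t)\mathbf B_k\mathbf x(t)+\mathbf n_k(t),
\end{equation}
where the noise entries are independent and identically distributed (i.i.d.) $\mathcal{CN}(0,1)$. The entries of the matrices $\mathbf G_k(t)\in\mathbb C^{N_k\times r_k}$ are independent stationary circularly symmetric Gaussian processes of unit variance. Each has a power spectral density that is bounded below by some $\epsilon\in(0,1]$. This includes i.i.d.\ fading and arbitrarily slow Gauss--Markov fading.

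User $k$ knows $\mathbf G_k(t)$ for all $t$. The BS knows only the channel statistics, so the messages and the codeword are independent of the fading and the noise. The encoder may be nonlinear and randomized, subject to $\frac1n\sum_{t=1}^nE[\|\mathbf x(t)\|^2]\le P$.

The DoF region $\D$ is the closure of the set of vectors with entries $d_k=\lim_{P\to\infty}R_k(P)/\log P$, where the rates $R_k(P)$ are achievable with vanishing error probability. It is convex by time sharing. The sum DoF are $d_\Sigma=\max_{\mathbf d\in\D}\sum_kd_k$. We assume $N_k\le r_k$. If a user has more antennas, all results hold with $N_k$ replaced by $r_k$.

The eigenspace $\V_k\subseteq\mathbb C^M$ of user $k$ is the column space of $\mathbf R_k$. For $S\subseteq[K]$, we define
\begin{equation}
\V_S=\sum_{k\in S}\V_k,\qquad \rho(S)=\dim\V_S,\qquad r(S)=\sum_{k\in S}r_k,\qquad N(S)=\sum_{k\in S}N_k .
\end{equation}

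\emph{Remark 1:} All our schemes send a fixed linear function of finitely many symbols over finitely many slots. Suppose that, without noise, a user can almost surely recover one of these symbols by linear processing. With noise, it obtains this symbol plus conditionally Gaussian noise whose variance $\sigma^2$ is finite and depends only on the fading. Coding over repetitions of the scheme achieves the rate $E[\log(1+aP/\sigma^2)]$ for a constant $a>0$. By Fatou's lemma, the symbol carries one DoF.

\subsection{NS Design}

To serve a set $S$, the BS sends the symbols of user $k\in S$ in $\V_{S\setminus\{k\}}^\perp$, the common NS of the other users' correlation matrices. This is the downlink part of the NS design of \cite{Wu}, applied to every user; in the terminology of \cite{JSDM}, it is block diagonalization. Since $\ker\mathbf B_k=\V_k^\perp$, every $S'\subseteq[K]$ satisfies
\begin{equation}\label{eq:dim}
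\dim\big(\mathbf B_k\V_{S'}^\perp\big)=\rho(S'\cup\{k\})-\rho(S').
\end{equation}
Hence, the NS design achieves the sum DoF
\begin{equation}\label{eq:dns}
d_{\rm NS}=\max_{S\subseteq[K]}\sum_{k\in S}\min\{N_k,\ \rho(S)-\rho(S\setminus\{k\})\}.
\end{equation}
The following example shows that this value is not always optimal.

\begin{example}\label{ex}
Let $M=6$, and let single-antenna user $k\in\{1,2,3,4\}$ hear the coordinates $k,k+1,k+2$ of $\mathbf x$. Among any three users, the eigenspace of the middle one lies in the sum of the other two. Thus $d_{\rm NS}=2$. Now send
\[
\mathbf x(1)=(a_1,0,0,s,a_3,0)^T,\qquad \mathbf x(2)=(0,a_2,s,0,0,a_4)^T .
\]
Users 1 and 4 receive $a_1$ and $a_4$ without interference. User 2 obtains $s$ from slot 1 and then $a_2$ from slot 2. User 3 obtains $s$ from slot 2 and then $a_3$ from slot 1. Assigning $s$ to user 2 gives $d_\Sigma\ge5/2$.
\end{example}

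\section{DoF Limits and Signal Design with Statistical CSIT}

In this section, we state the outer bound, extend the NS design, and identify the cases in which the two meet.

\subsection{Outer Bound}

Let $\pi=(\pi_1,\dots,\pi_s)$ be a list of distinct users, and let $A\subseteq[K]$. With $A_i=A\cap\{\pi_1,\dots,\pi_i\}$ and $A_0=\emptyset$, we define
\begin{equation}\label{eq:c}
c_\pi(A)=\sum_{i=1}^{s}\min\{N_{\pi_i},\ \rho(A_i)-\rho(A_{i-1})\}.
\end{equation}
Users outside $A$ contribute zero. By \eqref{eq:dim}, a user in $A$ contributes the number of streams that it could receive through the NS of the earlier users in $A$.

\begin{theorem}\label{th:outer}
For every $\mathbf d\in\D$, there is a probability distribution $(\lambda_A)_{A\subseteq[K]}$ such that every list $\pi$ satisfies
\begin{equation}\label{eq:outer}
\sum_{i}d_{\pi_i}\le\sum_{A\subseteq[K]}\lambda_A\,c_\pi(A).
\end{equation}
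\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:outer}.
\end{IEEEproof}

\emph{Remark 2:} The proof shows that, in any reliable code, user $k$ essentially resolves the leading binary digits of the whole vector $\mathbf B_k\mathbf x(t)$, interference included, and needs nothing from the remaining digits. The number $\lambda_A$ is the fraction of digit positions that are resolved by exactly the users in $A$. The collision estimate in the proof follows the ideas of aligned image sets \cite{DJ,DJ2} and of Kaufman's proof of the projection theorem \cite{Kaufman}. Adding the users one at a time resembles the acyclic bound of index coding \cite{Index}. The step that we add is the choice of one digit boundary per user and slot that serves all lists at once.

Since $\lambda$ does not depend on $\pi$, we may average \eqref{eq:outer}. For any random permutation $\pi$ of $[K]$,
\begin{equation}\label{eq:avg}
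d_\Sigma\le\max_{A\subseteq[K]}E[c_\pi(A)].
\end{equation}
In Example \ref{ex}, let $\pi$ be $(1,4,2,3)$ or $(1,4,3,2)$ with equal probability. If $|A|\le2$ or $\{1,4\}\subseteq A$, then $c_\pi(A)\le2$. For $A=\{1,2,3\}$ and for $A=\{2,3,4\}$, one list gives $2$ and the other gives $3$. Therefore $d_\Sigma=5/2$ exactly.

\subsection{Extended NS Design}

A multi-antenna user can remove interference itself if this interference occupies few dimensions. We call a nonempty set $S$ \emph{admissible} if $\rho(S')=r(S')$ for every proper subset $S'$ of $S$. For admissible $S$, let
\begin{equation}\label{eq:kappa}
\delta(S)=r(S)-\rho(S),\qquad \kappa(S)=\max_{k\in S}\,[N_k-r_k+\delta(S)]^+ .
\end{equation}
For $z\in S$, define the vector $\mathbf d^{S,z}$ by
\begin{equation}
d^{S,z}_k=\begin{cases}N_k,&k\in S\setminus\{z\},\\ [N_z-\kappa(S)]^+,&k=z,\\ 0,&k\notin S.\end{cases}
\end{equation}
Let $\D_{\rm ext}$ be the set of nonnegative vectors that are dominated entrywise by a convex combination of the vectors $\mathbf d^{S,z}$.

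\begin{theorem}\label{th:inner}
For arbitrary correlation matrices, $\D_{\rm ext}\subseteq\D$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:inner}.
\end{IEEEproof}

In this design, all served users except $z$ are protected by NS precoding. The interference at user $z$ is confined to $\kappa(S)$ dimensions, which that user projects out. For $K=2$, the scheme is of the same kind as those in \cite{Zhang}, and our contribution there is the converse.

We say that the eigenspaces are in \emph{general position} if $\rho(S)=\min\{M,r(S)\}$ for all $S$. This holds almost surely for independent, uniformly drawn eigenspaces. By the Vandermonde determinant, it also holds for a uniform linear array if user $k$ has $r_k$ independently fading paths and all paths have distinct spatial frequencies.

\begin{theorem}\label{th:exact}
We have $\D=\D_{\rm ext}$ in each of the following cases.
\begin{enumerate}
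\item[(a)] The set $[K]$ is admissible. This is always true for $K=2$.
\item[(b)] The eigenspaces are in general position, and the users can be labeled so that $r_1\ge\dots\ge r_K$ and $N_1\le\dots\le N_K$. Such a labeling exists whenever all antenna numbers are equal or all ranks are equal.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:exact}.
\end{IEEEproof}

Theorem \ref{th:exact} has three explicit consequences. First, let $K=2$, $r_0=\dim(\V_1\cap\V_2)$, and $\kappa=\max_k[N_k-r_k+r_0]^+$. Then $\D$ is the convex hull of
\begin{equation}
(0,0),\quad (N_1,0),\quad (0,N_2),\quad (N_1,[N_2-\kappa]^+),\quad ([N_1-\kappa]^+,N_2).
\end{equation}
Second, consider single-antenna users in general position, with arbitrary ranks. Then $\D$ is the convex hull of the origin and the indicator vectors of the sets $S$ with $r(S)-\min_{k\in S}r_k<M$. Thus, the plain NS design with time sharing achieves the whole region. Third, for general position with $r_k=r$, $N_k=N$, and $q=\lfloor M/r\rfloor$,
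\begin{equation}\label{eq:sym}
\D=\Big\{\mathbf d\in[0,N]^K:\ \sum_kd_k\le qN+\min\{N,M-qr\}\Big\}.
\end{equation}

\subsection{Arbitrary Eigenspaces}

The next theorem limits the gain over the NS design when the eigenspaces have arbitrary structure.

\begin{theorem}\label{th:log}
For arbitrary correlation matrices, with $N_{\max}=\max_kN_k$,
\begin{equation}\label{eq:log}
d_{\rm NS}\le d_\Sigma\le\sum_{i=1}^K\min\Big\{N_{\max},\frac{d_{\rm NS}}{i}\Big\}\le(1+\ln K)\,d_{\rm NS}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:log}.
\end{IEEEproof}

\section{The Sliding-Beam Case}

In this section, the users have one antenna each, $r\ge2$, and $M=K+r-1$. We fix an orthonormal basis of $\mathbb C^M$, whose elements we call beams, and let $\V_k$ be spanned by the beams $k,\dots,k+r-1$. This is a beam-domain model of evenly spaced users with equal angular spread. If the beams are read as cooperating transmitters, it is, up to boundary effects, the locally connected network of \cite{ElGamal} with connectivity parameter $r-1$. We use repeatedly that
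\begin{equation}\label{eq:cover}
\V_k\subseteq\V_a+\V_b\qquad\text{whenever } a<k<b \text{ and } b-a\le r .
\end{equation}
In particular, the NS design serves at most two of any $r+1$ consecutive users at a time.

\subsection{Multi-Slot Design}

Our design extends Example \ref{ex} to groups of $2,4,8,\dots$ consecutive users. Each group has one symbol, which is sent once through a beam at the left edge of the group's support and once through a beam at the right edge. For groups of two, this is the device by which Sun \emph{et al.} \cite{SGJ} send three symbols over two oppositely oriented Z channels. Repetition across slots without CSIT also appears in \cite{NA}. Here, the topology is fixed and the BS creates both orientations itself. Nesting the groups adds one symbol per window for every doubling of the group size.

\begin{theorem}\label{th:multi}
Let $j\ge0$ be an integer with $m=2^j\le r$ and $K\ge4m$. Then
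\begin{equation}\label{eq:multi}
d_\Sigma\ge\frac{(j+2)(K-4m)}{\min\{K,\ r+2m-1\}}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:multi}.
\end{IEEEproof}

\emph{Remark 3:} Take $r=K$, and let $m$ be the largest power of two not exceeding $K/\log K$. Then $d_{\rm NS}=2$, while \eqref{eq:multi} gives $d_\Sigma\ge(1-o(1))\log K$. Hence, the factor $1+\ln K$ in Theorem \ref{th:log} has the right order.

\subsection{DoF per User}

Write $d_\Sigma(K)$ for the sum DoF with $K$ users and fixed $r$. A code for $K+K'$ users yields randomized codes for the first $K$ users and for the last $K'$ users. Thus $d_\Sigma(K+K')\le d_\Sigma(K)+d_\Sigma(K')$, and Fekete's lemma gives
\begin{equation}\label{eq:tau}
\tau(r):=\lim_{K\to\infty}\frac{d_\Sigma(K)}K=\inf_K\frac{d_\Sigma(K)}K .
\end{equation}
The corresponding limit for the NS design is $2/(r+1)$. It is attained by the case $j=0$ of Theorem \ref{th:multi}, which is orthogonal access and needs no cooperation.

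\begin{theorem}\label{th:wyner}
We have $\tau(2)=2/3$ and $\tau(3)=1/2$. For $r\ge4$,
\begin{equation}\label{eq:wyner}
\max_{j\ge0:\,2^j\le r}\frac{j+2}{r+2^{j+1}-1}\le\tau(r)\le\min\bigg\{\frac12,\ \frac{2\sum_{i=1}^{r+1}\frac1i-1}{r+1}\bigg\}.
\end{equation}
Consequently, $\tau(r)>2/(r+1)$ if and only if $r\ge4$, and as $r\to\infty$,
\begin{equation}\label{eq:asym}
(1-o(1))\frac{\log r}{r}\le\tau(r)\le(2\ln2+o(1))\frac{\log r}{r}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:wyner}.
\end{IEEEproof}

\emph{Remark 4:} The value for $r=2$ agrees with \cite{YiGesbert} and is included for completeness. For $r=3$, Theorem \ref{th:wyner} removes the restriction to linear schemes in \cite{ElGamal}. For $r\ge4$, it answers the question raised there and determines the order of the gain.

\section{Numerical Results}

In this section, we evaluate the closed-form expressions. Table \ref{tab:1} considers eigenspaces in general position. The bound $\min\{M,KN\}$, obtained by letting all users cooperate, is far from the true value for small $N$. The extension of the NS design matters once $N>M-qr=4$.

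\begin{table}[!ht]
\centering
\caption{Sum DoF in general position for $M=64$, $K=32$, and $r=10$.}\label{tab:1}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
$N$&1&2&4&6&8&10\\\hline
NS design \eqref{eq:dns}&7&14&28&36&48&60\\\hline
Exact value \eqref{eq:sym}&7&14&28&40&52&64\\\hline
Cooperating users&32&64&64&64&64&64\\\hline
\end{tabular}
\end{table}

Table \ref{tab:2} considers sliding beams. The multi-slot design gains about $7\%$ over the NS design for $r=4$ and more than doubles the DoF for $r=64$.

\begin{table}[!ht]
\centering
\caption{DoF per user for sliding beams.}\label{tab:2}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
$r$&3&4&8&16&64&256\\\hline
NS design&0.500&0.400&0.222&0.118&0.0308&0.0078\\\hline
Multi-slot design&0.500&0.429&0.273&0.174&0.0633&0.0219\\\hline
Upper bound&0.500&0.500&0.500&0.346&0.1311&0.0438\\\hline
\end{tabular}
\end{table}

\section{Conclusions}

In this paper, we have derived an outer bound for the MIMO broadcast channel with statistical CSIT. It shows that NS precoding, combined with a projection at one receiver, achieves the DoF region for two users, and for any number of users in general position with equal ranks or equal antenna numbers. For structured eigenspaces, coding across slots can gain a logarithmic factor in sum DoF, and no more.

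Three questions are not settled here. For $K\ge3$ outside the cases of Theorem \ref{th:exact}, we do not determine the DoF region. For $r\ge4$, the bounds on $\tau(r)$ do not meet, and their ratio tends to $2\ln2\approx1.39$. Finally, our converse needs a fading spectrum that is bounded away from zero. It does not cover fading that is strictly bandlimited, or exactly constant over blocks of several slots as permitted in \cite{Zhang}.

\appendices

\section{Proof of Theorem \ref{th:outer}}\label{app:outer}

Fix a large $P$ and a sequence of codes with rates $R_k$ and vanishing error probability. Take the block length $n$ so large that Fano's inequality gives $I(W_k;\mathbf y_k|\mathbf G_k)\ge nR_k-n$ for all $k$. Symbols without a time index denote whole sequences. The constants $C$, and those implied by $O(\cdot)$, depend only on $K$, $\epsilon$, the $N_k$, and the $\mathbf B_k$. We write $\eta$ for any term of size $O(\log\log P)$.

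Let $\mathbf u_k(t)=\mathbf B_k\mathbf x(t)$. For an integer $j\ge0$, let $Q_j(\mathbf u)=\lfloor2^{-j}\mathbf u\rfloor$, where the floor acts on every real and imaginary part. Then $Q_j(\mathbf u)$ determines $Q_{j'}(\mathbf u)$ for all $j'\ge j$. Let $L_t$ be the least positive integer with $\max_k\|\mathbf u_k(t)\|<2^{L_t-1}$, and let $\mathbf L=(L_t)_{t\le n}$. Since $L_t\le2+\log(1+C\|\mathbf x(t)\|)$, Jensen's inequality gives
\begin{equation}\label{eq:L}
\frac2n\sum_{t=1}^nE[L_t]\le\log P+O(1).
\end{equation}

A \emph{cut} is an integer vector $\mathbf j=(j_t)_{t\le n}$ with $0\le j_t\le L_t$. We put $|\mathbf j|=\sum_tj_t$ and
\[
T_k[\mathbf j]=\big(\mathbf j,\ (Q_{j_t}(\mathbf u_k(t)))_{t\le n}\big).
\]
A \emph{random cut} is a cut that is a function of the messages and the codeword. Given $\mathbf L$, there are $\nu=\prod_t(1+L_t)$ cuts. A positive integer random variable with mean $\mu$ has entropy at most $\log(e\mu)$. Hence, \eqref{eq:L} and concavity give
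\begin{equation}\label{eq:nu}
H(\mathbf L)+E[\log\nu]\le n\eta .
\end{equation}

\emph{Step 1: Every cut gives an upper bound.} Let $\mathbf j$ be a random cut. Given $T_k[\mathbf j]$ and $\mathbf G_k$, we may subtract $2^{j_t}\mathbf G_k(t)Q_{j_t}(\mathbf u_k(t))$ from $\mathbf y_k(t)$. The remainder is $\mathbf G_k(t)\mathbf e(t)+\mathbf n_k(t)$, where $\|\mathbf e(t)\|^2\le2r_k4^{j_t}$ and $(\mathbf e(t),j_t)$ is independent of the fading and the noise. Given $j_t$, each entry of the remainder has second moment at most $1+2r_k4^{j_t}$. The Gaussian entropy bound gives $h(\mathbf y_k|T_k[\mathbf j],\mathbf G_k)\le2N_kE[|\mathbf j|]+O(n)$. Therefore,
\begin{equation}\label{eq:up}
h(\mathbf y_k|\mathbf G_k)\le H(T_k[\mathbf j])+2N_kE[|\mathbf j|]+O(n).
\end{equation}

\emph{Step 2: One cut gives a lower bound.} Let $\mathbf u'$ be a copy of $\mathbf u_k$, drawn independently from the conditional law of $\mathbf u_k$ given $(W_k,\mathbf L)$. Let $E'$ denote the expectation over $\mathbf u'$ alone, and let $\phi$ be the density of $\mathbf n_k$. The conditional density of $\mathbf y_k$ given $(W_k,\mathbf L,\mathbf G_k)$, evaluated at the received sequence, is $E'[\phi(\mathbf v+\mathbf n_k)]$, where
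\[
\mathbf v(t)=\mathbf G_k(t)\boldsymbol\Delta(t),\qquad \boldsymbol\Delta(t)=\mathbf u_k(t)-\mathbf u'(t).
\]
Conditioning reduces entropy, so Jensen's inequality for the average over fading and noise yields
\begin{equation}\label{eq:jensen}
h(\mathbf y_k|W_k,\mathbf G_k)\ge-E\Big[\log E'\big[E_{\mathbf G_k,\mathbf n_k}[\phi(\mathbf v+\mathbf n_k)]\big]\Big].
\end{equation}

For fixed $\boldsymbol\Delta$, the innermost expectation is the density at zero of the Gaussian vector $\mathbf v+\mathbf n_k-\mathbf n'$, where $\mathbf n'$ is an independent copy of $\mathbf n_k$. The $N_k$ antennas are independent. At each antenna, the covariance matrix over time is
\[
2\mathbf I+\sum_{b=1}^{r_k}\mathbf D_b\boldsymbol\Sigma_b\mathbf D_b^H\succeq{\rm diag}\big\{(2+\epsilon\|\boldsymbol\Delta(t)\|^2)_{t\le n}\big\}.
\]
Here, $\mathbf D_b$ is diagonal and holds the $b$th entries of the vectors $\boldsymbol\Delta(t)$, and $\boldsymbol\Sigma_b\succeq\epsilon\mathbf I$ is the covariance matrix of the corresponding fading process.

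Let $j_t$ be the least nonnegative integer with $\|\boldsymbol\Delta(t)\|<2^{j_t}$. Both $\mathbf u_k(t)$ and $\mathbf u'(t)$ have norm less than $2^{L_t-1}$, so $\mathbf j$ is a cut. Moreover, $2+\epsilon\|\boldsymbol\Delta(t)\|^2\ge\epsilon4^{j_t-1}$. It follows that
\begin{equation}\label{eq:coll}
E_{\mathbf G_k,\mathbf n_k}[\phi(\mathbf v+\mathbf n_k)]\le C^n4^{-N_k|\mathbf j|}.
\end{equation}
For this cut, all real and imaginary parts of $Q_{j_t}(\mathbf u'(t))-Q_{j_t}(\mathbf u_k(t))$ lie in $\{-1,0,1\}$.

For any cut $\mathbf j$ and any sequence $\mathbf q$ of Gaussian integer vectors, let $\beta(\mathbf j,\mathbf q)$ be the conditional probability, given $(W_k,\mathbf L)$, that for every $t$ all real and imaginary parts of $Q_{j_t}(\mathbf u'(t))-\mathbf q(t)$ lie in $\{-1,0,1\}$. We define the random cut
\begin{equation}
\mathbf J_k=\arg\max_{\mathbf j}\ \beta(T_k[\mathbf j])\,4^{-N_k|\mathbf j|},
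\end{equation}
with ties broken lexicographically, and we put $T_k=T_k[\mathbf J_k]$. Splitting $E'$ according to the cut in \eqref{eq:coll}, we obtain
\[
E'\big[E_{\mathbf G_k,\mathbf n_k}[\phi(\mathbf v+\mathbf n_k)]\big]\le C^n\sum_{\mathbf j}\beta(T_k[\mathbf j])4^{-N_k|\mathbf j|}\le C^n\nu\,\beta(T_k)\,4^{-N_k|\mathbf J_k|}.
\]
Furthermore, $\sum_{\mathbf j,\mathbf q}\beta(\mathbf j,\mathbf q)=\nu\,9^{r_kn}$. Thus, $\beta/(\nu9^{r_kn})$ is a probability mass function that depends only on $(W_k,\mathbf L)$. Gibbs' inequality and \eqref{eq:nu} give
\[
H(T_k|W_k)\le H(\mathbf L)+H(T_k|W_k,\mathbf L)\le-E[\log\beta(T_k)]+n\eta .
\]
Substituting the last two bounds into \eqref{eq:jensen}, we find
\begin{equation}\label{eq:low}
h(\mathbf y_k|W_k,\mathbf G_k)\ge H(T_k|W_k)+2N_kE[|\mathbf J_k|]-n\eta .
\end{equation}
We subtract \eqref{eq:low} from \eqref{eq:up} and use Fano's inequality. For every random cut $\mathbf j$, this gives
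\begin{equation}\label{eq:key}
H(W_k,T_k)-H(T_k[\mathbf j])\le2N_kE[|\mathbf j|-|\mathbf J_k|]+n\eta .
\end{equation}

\emph{Step 3: Counting in the NS.} Let $k\notin S$, let $f=\rho(S\cup\{k\})-\rho(S)$, and let $0\le a<b$ be integers. We claim that, once $Q_b(\mathbf B_k\mathbf x)$ and $Q_a(\mathbf B_i\mathbf x)$, $i\in S$, are fixed, $Q_a(\mathbf B_k\mathbf x)$ can take at most $C4^{f(b-a)}$ values.

Indeed, the difference $\boldsymbol\xi$ of two vectors $\mathbf x$ that agree with the fixed data satisfies $\|\mathbf B_k\boldsymbol\xi\|\le C2^b$ and $\|\mathbf B_i\boldsymbol\xi\|\le C2^a$ for $i\in S$. The common kernel of these $\mathbf B_i$ is $\V_S^\perp$, so $\boldsymbol\xi$ is within distance $C2^a$ of $\V_S^\perp$. By \eqref{eq:dim}, $\mathbf B_k\boldsymbol\xi$ is then within distance $C2^a$ of a ball of radius $C2^b$ in a subspace of real dimension $2f$. Any translate of this set meets at most $C4^{f(b-a)}$ grid cubes of side $2^a$, which proves the claim.

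\emph{Step 4: Adding one user.} Let $Z=(\mathbf L,\mathbf J_1,\dots,\mathbf J_K)$. By \eqref{eq:nu}, $H(Z)\le n\eta$. For $0\le\ell<L_t$, define
\[
A(t,\ell)=\{k:\ J_{k,t}\le\ell\}.
\]
Fix a list $\pi$ and an index $i$. Put $k=\pi_i$, $F=\{\pi_1,\dots,\pi_{i-1}\}$, $T_F=(T_{k'})_{k'\in F}$, and
\[
f(t,\ell)=\rho\big((A(t,\ell)\cap F)\cup\{k\}\big)-\rho\big(A(t,\ell)\cap F\big).
\]
The set $A(t,\ell)$ grows with $\ell$, so $f(t,\ell)$ is nonincreasing in $\ell$ by \eqref{eq:dim}. Let $j_t$ be the least $\ell$ with $J_{k,t}\le\ell<L_t$ and $f(t,\ell)<N_k$, and let $j_t=L_t$ if there is none. The random cut $\mathbf j$ is a function of $Z$ and satisfies $\mathbf j\ge\mathbf J_k$. Hence, $T_k[\mathbf j]$ is a function of $(T_k,Z)$, and \eqref{eq:key} gives
\begin{equation}\label{eq:part1}
H(W_k,T_k|T_k[\mathbf j],Z)=H(W_k,T_k|Z)-H(T_k[\mathbf j]|Z)\le2N_kE[|\mathbf j|-|\mathbf J_k|]+n\eta .
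\end{equation}

Next, we count the possible values of $T_k[\mathbf j]$ given $(T_F,Z)$. In slot $t$, the vector $Q_{L_t}(\mathbf u_k(t))$ has at most $4^{r_k}$ values. Split the range $j_t\le\ell<L_t$ into at most $K$ intervals $a\le\ell<b$ on which $S=A(t,\ell)\cap F$ is constant. For $k'\in S$, we have $J_{k',t}\le a$, so $T_F$ determines $Q_a(\mathbf u_{k'}(t))$. Applying Step 3 to the intervals from the highest to the lowest, we get
\begin{equation}\label{eq:part2}
H(T_k[\mathbf j]|T_F,Z)\le2E\bigg[\sum_t\sum_{\ell=j_t}^{L_t-1}f(t,\ell)\bigg]+O(n).
\end{equation}
We have $f(t,\ell)\ge N_k$ for $J_{k,t}\le\ell<j_t$, and $f(t,\ell)<N_k$ for $j_t\le\ell<L_t$. Therefore, the sum of \eqref{eq:part1} and \eqref{eq:part2} gives
\begin{equation}\label{eq:one}
H(W_k,T_k|T_F,Z)\le2E\bigg[\sum_{(t,\ell):\,k\in A(t,\ell)}\min\{N_k,f(t,\ell)\}\bigg]+n\eta .
\end{equation}

\emph{Step 5: Summation.} Let $\mu_A$ be $2/n$ times the expected number of pairs $(t,\ell)$ with $A(t,\ell)=A$. These numbers do not depend on $\pi$, and $\sum_A\mu_A\le\log P+O(1)$ by \eqref{eq:L}. The summand in \eqref{eq:one} is the $i$th term of $c_\pi(A(t,\ell))$. By the chain rule,
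\[
n\sum_iR_{\pi_i}\le H(Z)+\sum_iH(W_{\pi_i},T_{\pi_i}|T_{\pi_1},\dots,T_{\pi_{i-1}},Z)\le n\sum_A\mu_Ac_\pi(A)+n\eta .
\]
Divide by $n\log P$, and let $P\to\infty$ along a sequence on which every $\mu_A/\log P$ converges. The limits have total mass at most one, and we assign the missing mass to $A=\emptyset$. This gives \eqref{eq:outer}. The statement extends to the closure in the definition of $\D$, since the set of distributions $\lambda$ is compact.

\section{Proof of Theorem \ref{th:inner}}\label{app:inner}

It suffices to achieve $\mathbf d^{S,z}$. Write $\delta=\delta(S)$ and $\kappa=\kappa(S)$. If $\delta=0$, then $\kappa=0$, and the NS design of Section II-B applies. Let $\delta>0$. The image of the map $\mathbf x\mapsto(\mathbf B_k\mathbf x)_{k\in S}$ has codimension $\delta$. It is therefore the set of tuples $(\mathbf u_k)_{k\in S}$ with
\begin{equation}\label{eq:rel}
\sum_{k\in S}\mathbf C_k\mathbf u_k=\mathbf 0,
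\end{equation}
for matrices $\mathbf C_k\in\mathbb C^{\delta\times r_k}$ whose concatenation has rank $\delta$.

Each $\mathbf C_k$ has rank $\delta$. To see this, suppose that $\mathbf v^H\mathbf C_k=\mathbf 0$. Then $\sum_{i\in S\setminus\{k\}}\mathbf v^H\mathbf C_i\mathbf B_i=\mathbf 0$. The rows of these $\mathbf B_i$ are linearly independent, because $S$ is admissible. Thus $\mathbf v^H\mathbf C_i=\mathbf 0$ for all $i\in S$, and $\mathbf v=\mathbf 0$.

Since $N_k\le r_k$, we have $\kappa\le\delta$. Choose a subspace $\mathcal F\subseteq\mathbb C^\delta$ of dimension $\kappa$. Its preimage under $\mathbf C_k$ has dimension $r_k-\delta+\kappa\ge N_k$. For $k\ne z$, choose an $N_k$-dimensional subspace $\mathcal E_k$ of this preimage. Also choose $\mathcal E_z\subseteq\ker\mathbf C_z$ of dimension $[N_z-\kappa]^+\le r_z-\delta$, and a right inverse $\boldsymbol\Phi$ of $\mathbf C_z$. For symbol vectors $\mathbf s_k\in\mathcal E_k$, put
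\[
\mathbf u_k=\mathbf s_k\quad(k\ne z),\qquad \mathbf u_z=\mathbf s_z-\boldsymbol\Phi\sum_{k\in S\setminus\{z\}}\mathbf C_k\mathbf s_k .
\]
This tuple satisfies \eqref{eq:rel}, so a fixed linear precoder produces it.

User $k\ne z$ sees no interference, and $\mathbf G_k(t)$ is almost surely injective on $\mathcal E_k$. If $N_z>\kappa$, then $\mathbf u_z$ lies in $\mathcal E_z+\boldsymbol\Phi\mathcal F$. This sum is direct, because $\mathbf C_z$ vanishes on $\mathcal E_z$ and is injective on $\boldsymbol\Phi\mathcal F$. It has dimension $N_z$, so $\mathbf G_z(t)$ is almost surely injective on it, and user $z$ recovers $\mathbf s_z$. The claim follows from Remark 1.

\section{Proof of Theorem \ref{th:exact}}\label{app:exact}

In case (a), label the users so that user $K$ attains the maximum in $\kappa([K])$. In case (b), use the labeling in the statement. Put $\varphi(S)=c_{(1,\dots,K)}(S)$, and note that $\varphi(S)\le N(S)$.

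Let $\mathbf d\in\D$, and let $\mathbf w\ge\mathbf 0$ be a weight vector. Sort the users by decreasing weight, and let $U_i$ be the set of the first $i$ of them. Then $\mathbf w=\sum_i\alpha_i\mathbf 1_{U_i}$ with $\alpha_i\ge0$, where $\mathbf 1_U$ is the indicator vector of $U$. We apply Theorem \ref{th:outer} to each $U_i$, listed by increasing label, and obtain
\[
\mathbf w^T\mathbf d\le\sum_A\lambda_A\sum_i\alpha_i\varphi(A\cap U_i)\le\max_A\sum_i\alpha_i\varphi(A\cap U_i).
\]
For each $A$, we will find $\mathbf d^*\in\D_{\rm ext}$ with
\begin{equation}\label{eq:goal}
\sum_{k\in U_i}d_k^*\ge\varphi(A\cap U_i)\qquad\text{for all }i.
\end{equation}
It then follows that $\mathbf w^T\mathbf d\le\max_{\mathbf d^*\in\D_{\rm ext}}\mathbf w^T\mathbf d^*$ for all $\mathbf w\ge\mathbf 0$. This implies $\mathbf d\in\D_{\rm ext}$, because $\D_{\rm ext}$ is compact, convex, and downward closed in the nonnegative orthant.

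If $\rho(A)=r(A)$, the vector with entries $N_k$ on $A$ and zero elsewhere lies in $\D_{\rm ext}$ and satisfies \eqref{eq:goal}. From now on, let $\rho(A)<r(A)$.

\emph{Case (a).} Here $A=[K]$. The last term of $\varphi([K])$ is $\min\{N_K,r_K-\delta([K])\}=N_K-\kappa([K])$. Hence $\varphi([K])\le N([K])-\kappa([K])$. Let $z$ be the user outside $U_{K-1}$. Then $\mathbf d^*=\mathbf d^{[K],z}$ satisfies \eqref{eq:goal}.

\emph{Case (b).} For $S=\{s_1<\dots<s_p\}$, general position and $N_k\le r_k$ give
\begin{equation}\label{eq:phi}
\varphi(S)=\sum_{l=1}^p\min\{N_{s_l},\ [M-r_{s_1}-\dots-r_{s_{l-1}}]^+\}.
\end{equation}
Suppose that $r(S)>M$ and $S'\supseteq S$. For $l\le p$, the $l$th smallest element of $S'$ is at most $s_l$. It thus has no more antennas and no smaller rank than $s_l$. Consequently, each of the first $p$ terms of $\varphi(S')$ is at most the corresponding term of $\varphi(S)$, and all later terms vanish. Hence $\varphi(S')\le\varphi(S)$.

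Let $i_0$ be the least $i$ with $r(A\cap U_i)>M$. Put $S=A\cap U_{i_0}$, and let $z$ be the user in $U_{i_0}\setminus U_{i_0-1}$. Then $r(S\setminus\{z\})\le M$. By the preceding paragraph, \eqref{eq:goal} holds as soon as $d_k^*=N_k$ on $S\setminus\{z\}$ and $\sum_{k\in S}d_k^*\ge\varphi(S)$. Let $v=\max S$. Within $S$, this user has the smallest rank and the most antennas.

If $r(S\setminus\{v\})>M$, the last term of \eqref{eq:phi} vanishes. Then $\varphi(S)\le N(S)-N_v\le N(S\setminus\{z\})$, and we take the vector with entries $N_k$ on $S\setminus\{z\}$ and zero elsewhere.

If $r(S\setminus\{v\})\le M$, then $S$ is admissible, and $v$ attains the maximum in \eqref{eq:kappa}. The last term of \eqref{eq:phi} equals $N_v-\kappa(S)$. Then $\varphi(S)\le N(S)-\kappa(S)$, and we take $\mathbf d^*=\mathbf d^{S,z}$.

Thus $\D\subseteq\D_{\rm ext}$ in both cases, and Theorem \ref{th:inner} gives equality.

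\section{Proof of Theorem \ref{th:log}}\label{app:log}

The first inequality was shown in Section II-B. For the second, we use \eqref{eq:avg} with a uniform permutation and argue by backwards analysis \cite{Seidel}. Fix $A$, and let $S_i$ consist of the first $i$ members of $A$ in the order $\pi$. Given $S_i$, the last of these members is uniformly distributed on $S_i$. Its expected contribution to $c_\pi(A)$ is therefore
\[
\frac1i\sum_{k\in S_i}\min\{N_k,\ \rho(S_i)-\rho(S_i\setminus\{k\})\}\le\min\Big\{N_{\max},\frac{d_{\rm NS}}i\Big\},
\]
where we used \eqref{eq:dns}. Summing over $i\le|A|\le K$ and using $\sum_{i\le K}1/i\le1+\ln K$ proves \eqref{eq:log}.

\section{Proof of Theorem \ref{th:multi}}\label{app:multi}

Let $p=r+2m-1$. For $a=0,\dots,K-2m$, \emph{window} $a$ consists of the users $a+1,\dots,a+2m$ and the beams $a+1,\dots,a+p$. These users hear no other beams. We serve window $a$ in slot $a\bmod p$, so that windows in the same slot have disjoint beams. After empty slots are dropped, at most $\min\{K,p\}$ slots remain.

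For $i=0,\dots,j$, the \emph{$i$th left beam} of window $a$ is beam $a+2^i$, and its \emph{$i$th right beam} is beam $a+p+1-2^i$. All its other beams are silent. Since $2^i\le r$, the users of the window who hear the $i$th left beam are exactly the first $2^i$. Those who hear the $i$th right beam are exactly the last $2^i$. As $2^i\le m$, no user of the window hears both a left and a right beam.

The $0$th left beam carries a fresh symbol for the first user of the window, and the $0$th right beam carries a fresh symbol for the last user. For $1\le i\le j$, every set $\Gamma$ of $2^i$ consecutive users has one further symbol $s_\Gamma$, intended for its first member. This symbol is sent twice:
\begin{itemize}
\item on the $i$th left beam of the window whose first $2^i$ users are $\Gamma$;
\item on the $i$th right beam of the window whose last $2^i$ users are $\Gamma$.
\end{itemize}
If one of these two windows does not exist, we set $s_\Gamma=0$.

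We show by downward induction on $i\ge1$ that, without noise, every $k\in\Gamma$ recovers $s_\Gamma$ when $|\Gamma|=2^i$. Assume that $k$ knows the symbols of all larger sets that contain it, and that both windows of $\Gamma$ exist.

If $k$ lies in the second half of $\Gamma$, consider the window that begins with $\Gamma$. The position of $k$ in this window exceeds $2^{i-1}$, so $k$ hears only the left beams with indices $i,\dots,j$. Those with index above $i$ carry symbols of larger sets that contain $k$, and they can be subtracted. What remains is $s_\Gamma$ times an almost surely nonzero gain. If $k$ lies in the first half of $\Gamma$, the same argument applies to the right beams of the window that ends with $\Gamma$. Finally, the first and the last user of each window subtract the known symbols and recover their fresh symbols.

There are $2(K-2m+1)$ fresh symbols. For each $i\ge1$, both windows exist for $K-4m+2^i+1$ sets $\Gamma$. Hence, at least $(j+2)(K-4m)$ symbols are delivered, and Remark 1 gives \eqref{eq:multi}.

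\section{Proof of Theorem \ref{th:wyner}}\label{app:wyner}

Dividing \eqref{eq:multi} by $K$ and letting $K\to\infty$ gives the lower bound in \eqref{eq:wyner} for every $r\ge2$. In particular, $j=0$ gives $\tau(2)\ge2/3$ and $\tau(3)\ge1/2$.

For $K=r+1$, relation \eqref{eq:cover} shows that only the smallest and the largest member of a set $S$ can contribute to \eqref{eq:dns}. Thus $d_{\rm NS}\le2$, and Theorem \ref{th:log} gives $d_\Sigma(r+1)\le2\sum_{i=1}^{r+1}1/i-1$. Together with \eqref{eq:tau}, this is the second upper bound in \eqref{eq:wyner}.

For the remaining upper bounds, we use \eqref{eq:avg} and split $A$ into maximal runs of consecutive integers. Every user contributes at most one to $c_\pi(A)$.

Let $r=2$, and let $\pi$ be uniform. An interior member of a run follows both of its neighbors with probability $1/3$, and it then contributes zero by \eqref{eq:cover}. A run of length $l$ therefore contributes at most $l-[l-2]^+/3\le2(l+1)/3$ on average. The numbers $l+1$ add up to at most $K+1$. Hence $d_\Sigma\le2(K+1)/3$, and $\tau(2)\le2/3$.

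Let $r\ge3$. Let $\pi$ list the users of one parity in increasing order, followed by those of the other parity in increasing order, where the first parity is chosen by a fair coin. Suppose that $A$ contains $k$, $k+1$, and at least one of $k-1$ and $k-2$. With probability $1/2$, the parity of $k$ comes second. Then $k-2$, $k-1$, and $k+1$ precede $k$ whenever they exist, and $k$ contributes zero by \eqref{eq:cover}.

Consider a run of length $l$ that is separated from the previous run by $g$ nonmembers, and put $g=2$ for the first run. If $g=1$, the observation applies to all members of the run but the last, so the run contributes at most $(l+1)/2$ on average. If $g\ge2$, it applies to the interior members, so the run contributes at most $(l+2)/2$. In both cases, the average contribution is at most $(l+g)/2$. The numbers $l+g$ add up to at most $K+2$. Hence $d_\Sigma\le(K+2)/2$, and $\tau(r)\le1/2$.

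For $r\ge4$, the choice $j=1$ gives $\tau(r)\ge3/(r+3)>2/(r+1)$. Finally, \eqref{eq:asym} follows from \eqref{eq:wyner} by taking $2^j$ to be the largest power of two not exceeding $r/\log r$, and by $\sum_{i\le r+1}1/i=\ln r+O(1)$.

\begin{thebibliography}{99}

\bibitem{Marzetta} T. L. Marzetta, ``Noncooperative cellular wireless with unlimited numbers of base station antennas,'' \emph{IEEE Trans. Wireless Commun.}, vol. 9, 2010.

\bibitem{JSDM} A. Adhikary, J. Nam, J.-Y. Ahn, and G. Caire, ``Joint spatial division and multiplexing: The large-scale array regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.

\bibitem{BDMA} C. Sun, X. Gao, S. Jin, M. Matthaiou, Z. Ding, and C. Xiao, ``Beam division multiple access transmission for massive MIMO communications,'' \emph{IEEE Trans. Commun.}, vol. 63, 2015.

\bibitem{Nam} J. Nam, G. Caire, and J. Ha, ``On the role of transmit correlation diversity in multiuser MIMO systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.

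\bibitem{Yin} H. Yin, D. Gesbert, M. Filippou, and Y. Liu, ``A coordinated approach to channel estimation in large-scale multiple-antenna systems,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 31, 2013.

\bibitem{Wu} Y. Wu, R. Schober, D. W. K. Ng, C. Xiao, and G. Caire, ``Secure massive MIMO transmission with an active eavesdropper,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016, arXiv:1507.00789.

\bibitem{Vaze} C. S. Vaze and M. K. Varanasi, ``The degrees of freedom regions of MIMO broadcast, interference, and cognitive radio channels with no CSIT,'' arXiv:0909.5424.

\bibitem{DJ} A. G. Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.

\bibitem{LTA} S. Lashgari, R. Tandon, and S. Avestimehr, ``MISO broadcast channel with hybrid CSIT: Beyond two users,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.

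\bibitem{Zhang} F. Zhang, K.-H. Ngo, S. Yang, and A. Nosratinia, ``Transmit correlation diversity: Generalization, new techniques, and improved bounds,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022.

\bibitem{YiGesbert} X. Yi and D. Gesbert, ``Topological interference management with transmitter cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.

\bibitem{ElGamal} A. El Gamal, ``Topological interference management: Linear cooperation is not useful for Wyner's networks,'' in \emph{Proc. IEEE ISIT}, 2017.

\bibitem{DJ2} A. G. Davoodi and S. A. Jafar, ``Network coherence time matters: Aligned image sets and the degrees of freedom of interference networks with finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.

\bibitem{Kaufman} R. Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol. 15, 1968.

\bibitem{Index} Z. Bar-Yossef, Y. Birk, T. S. Jayram, and T. Kol, ``Index coding with side information,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.

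\bibitem{SGJ} H. Sun, C. Geng, and S. A. Jafar, ``Topological interference management with alternating connectivity,'' in \emph{Proc. IEEE ISIT}, 2013.

\bibitem{NA} N. Naderializadeh and A. S. Avestimehr, ``Interference networks with no CSIT: Impact of topology,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.

\bibitem{Seidel} R. Seidel, ``Backwards analysis of randomized geometric algorithms,'' in \emph{New Trends in Discrete and Computational Geometry}. Springer, 1993.

\end{thebibliography}

\end{document}
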